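# Favored Minorities under Approval Voting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study campaign promises under approval voting in Myerson's (1993) model of redistributive politics. The model has a closed-form equilibrium under every rank-scoring rule, but the form of its equilibria under approval voting has remained open. We show that a symmetric equilibrium exists for any number $K$ of candidates, and we determine the shape of every such equilibrium when $K$ is large. Offers form a ladder. A share $(\ln K)/K$ of the voters is offered almost nothing, and further groups of the same size fall short of the top offer by about $1/K$, $1/K^2$, and so on. We also derive sharp asymptotics for the top offer, the variance and the Gini coefficient. Finally, we compare approval voting with rank-scoring rules.

## 1 Introduction

A candidate who divides a budget among identical voters need not treat them equally. Myerson (1993) showed that electoral competition pushes candidates to favor some groups at the expense of others, and that the strength of this push depends on the voting rule. Under plurality voting with many candidates, each candidate courts a small minority. Under the Borda rule offers are spread uniformly. Under negative voting, where each voter votes against one candidate, offers are nearly equal.

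These conclusions rest on a formula that covers all rank-scoring rules. The formula does not cover approval voting (Brams and Fishburn, 1978), under which a voter may support any number of candidates. The reason is that an approval ballot depends on the sizes of the offers as well as their order: a voter approves the candidates whose offers are above average. Myerson studied this case through numerical solutions of discretized games, and through a limit result according to which offers become nearly equal when candidates are many. This leaves two questions. What does an equilibrium look like? And how much inequality does approval voting generate compared with the other rules?

In this paper we answer both questions for elections with many candidates. We first illustrate the answer with an example and summarize our results. Section 2 reviews related work, Section 3 sets out the model, and Section 4 contains the results. Section 5 turns to other voting rules, and Section 6 concludes.

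### 1.1 Illustrative Example

There are 101 candidates, each with a budget of one dollar per voter. The reasoning in this subsection is informal.

**Equal treatment fails.** Suppose that every candidate offers every voter a dollar. One candidate can then exclude 1% of the voters and share the savings among the rest. She is approved by 99% of the voters, and each rival is approved by 1%.

**The first rung.** Suppose instead that each candidate independently excludes a share $p$ of the voters and offers everyone else the same amount, a little over a dollar. Moving a voter from nothing to the top offer costs about a dollar and gains one approval. So a dollar is worth about one approval.

Now let a candidate shave a cent off her top offer. A voter who was excluded by at least one of the 100 rivals still approves her, because that exclusion lowers the rivals' average by more than a cent. She loses only voters who were excluded by nobody, a share $(1-p)^{100}$. The cent saved is worth $1/100$ of an approval. She breaks even when
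$$(1-p)^{100}\approx 1/100,\qquad\text{that is,}\qquad p\approx\frac{\ln 100}{100}.$$

**The ladder.** Candidates still compete for the voters whom nobody excluded. Among these voters the same contest takes place again, with both the money and the votes at stake divided by 100. So each candidate shaves a cent off her offer to a second group of size $p$, a hundredth of a cent off her offer to a third group, and so on.

### 1.2 The General Results

Let $n=K-1$ be the number of a candidate's rivals. We show that a symmetric equilibrium exists for every $K$, and that the pattern in the example holds in *every* symmetric equilibrium when $K$ is large. For any fixed $J$, the amounts by which offers fall short of the top offer cluster around $1,n^{-1},\dots,n^{-J}$. Each cluster has mass about $(\ln n)/n$, and no offers lie between the clusters.

It follows that the top offer is about $1+(\ln K)/K$, and that the variance and the Gini coefficient are about $(\ln K)/K$. The variance is thus about $2\ln K$ times that under negative voting.

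The example ignores one force. A higher offer raises the average, and so takes approvals away from rivals. This could in principle sustain a thin tail of unusually generous offers and destroy the ladder. Most of our proof is devoted to ruling this out.

The description is asymptotic, and our constants are large. We do not obtain a closed form for fixed $K$, and we do not prove uniqueness.

## 2 Related Literature

The model, the equilibrium concept and the formulas for rank-scoring rules are due to Myerson (1993). With two candidates the game is the continuous General Lotto game, which goes back to the Colonel Blotto game (Gross and Wagner, 1950; Bell and Cover, 1980; Hart, 2008). Later work uses the model to study deficits, public goods and the number of parties (Lizzeri, 1999; Lizzeri and Persico, 2001, 2005). In these papers a voter supports the best offer. To our knowledge, neither the shape of the equilibria under approval voting nor their rate of convergence to equality has been determined before.

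Another literature studies where candidates locate in a policy space under approval voting (Cox, 1987; Myerson and Weber, 1993; Laslier and Maniquet, 2010). A main theme there is convergence to the center. In our setting there is no Condorcet winner, and the question is how dispersed the offers are. The rule of approving above-average candidates is the standard best response of a voter who regards all close races as equally likely (see Weber, 1995).

Two of our tools are familiar. The first is the reduction of a linear problem with a mean constraint to two-point distributions. It is standard in Bayesian persuasion (Kamenica and Gentzkow, 2011), and Gradwohl, Heller and Hillman (2022) use it for independent draws to a continuum of voters. It yields the kind of linear equilibrium condition that Myerson works with. The second is the approximation of a discontinuous game by finite ones (Dasgupta and Maskin, 1986). Whitmeyer (2026) proves existence in related contests among distributions. Our main contribution is the characterization in Proposition 2.

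Last, equilibria supported on a sequence of ever smaller values also arise in Tullock contests with a large exponent (Ewerhart, 2015). The mechanism there is different.

## 3 Model

There are a continuum of voters and $K=n+1\ge3$ candidates, labeled $0,\dots,n$. Each candidate chooses an *offer distribution*, which is a probability distribution on $[0,\infty)$ with mean 1. Every voter receives an independent draw from each candidate's distribution.

A voter approves a candidate whose offer exceeds the average of all $K$ offers, or equivalently the average of the other $n$ offers. In case of equality he approves her with probability $1/2$. A candidate's score is the share of voters who approve her, which we identify with the probability of approval. The highest score wins, ties are broken uniformly, and candidates maximize their probability of winning.

Suppose that candidates $1,\dots,n$ use $F$, and that candidate 0 offers $x$ to some voter. Let $R_F(x)$ be the probability that this voter approves candidate 0, and let $Q_F(x)$ be the probability that he approves candidate 1. Define the *margin*
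$$\Phi_F(x)=R_F(x)-Q_F(x).$$
The function $R_F$ is nondecreasing and $Q_F$ is nonincreasing. Hence $\Phi_F$ is nondecreasing. It takes values in $[-1,1]$ and tends to 1 as $x\to\infty$. By symmetry,
$$\int\Phi_F\,dF=0.\tag{1}$$

If candidate 0 deviates to $\tilde F$, she leads each rival by $\int\Phi_F\,d\tilde F$. She wins with probability 1, $1/K$ or 0 according to whether this lead is positive, zero or negative. Thus an offer distribution $F$ is a symmetric equilibrium, henceforth an *equilibrium*, if and only if
$$\int\Phi_F\,d\tilde F\le0\quad\text{for every offer distribution }\tilde F.$$

## 4 Results

### 4.1 Preliminaries

It is enough to check deviations with at most two offers, and these reduce to a linear bound on the margin.

**Lemma 1.** *An offer distribution $F$ is an equilibrium if and only if there is a number $\lambda$ such that*
$$\Phi_F(x)\le\lambda(x-1)\quad\text{for all }x\ge0.\tag{2}$$

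*Proof.* Integrating (2) against $\tilde F$ gives sufficiency. For necessity, take $x<1<y$ and the distribution on $\{x,y\}$ with mean 1. This deviation is unprofitable, so
$$\frac{\Phi_F(y)}{y-1}\le\frac{-\Phi_F(x)}{1-x}.$$
Let $\lambda$ be the supremum of the left side over $y>1$. Then (2) holds for $x\ne1$. The deviation to equal treatment gives $\Phi_F(1)\le0$. ∎

The multiplier $\lambda$ is the value of a unit of budget in votes. The same proof applies when offers are restricted to a finite set that contains 0, 1 and a number above 1.

**Proposition 1.** *An equilibrium exists for every $K$. Every equilibrium is atomless, has its support in $[0,5]$, and satisfies (2) with equality on its support, where $\lambda\in[1/4,1]$.*

*Proof.* For $k\ge2$, restrict offers to the grid $\{0,1/k,2/k,\dots,k\}$. The offer distributions on the grid form a compact convex set. The function $\int\Phi_F\,d\tilde F$ is continuous in $(F,\tilde F)$ and linear in $\tilde F$. Kakutani's theorem and (1) therefore give an equilibrium $F_k$ of the restricted game.

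By Lemma 1, $F_k$ satisfies (2) on the grid with some $\lambda_k$. Taking $x=0$ gives $\lambda_k\le1$. Monotonicity and (1) give $\Phi_{F_k}(k)\ge0$, so $\lambda_k\ge0$.

The $F_k$ have mean 1, so along a subsequence they converge weakly to some $F$ with mean $m\le1$, and $\lambda_k\to\lambda$. For all but countably many $x$, the probability that some offer equals the average is zero when candidate 0 offers $x$ and her rivals use $F$. For such $x$ and grid points $x_k\to x$, we have $\Phi_{F_k}(x_k)\to\Phi_F(x)$. Hence (2) holds on a dense set, and by monotonicity it holds everywhere. Since $\Phi_F(x)>0$ for large $x$, we have $\lambda>0$. Identity (1) holds whatever the mean of $F$, so integrating (2) gives $0\le\lambda(m-1)$. Thus $m=1$, and $F$ is an equilibrium.

Now let $F$ be any equilibrium. By (1), equality holds in (2) for $F$-almost every $x$. If $x$ were an atom, every $x'>x$ would satisfy
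$$\Phi_F(x')\ge\lambda(x-1)+\tfrac12F(\{x\})^n,$$
which contradicts (2) as $x'\downarrow x$. So $F$ is atomless, $\Phi_F$ is continuous, and equality holds on the whole support.

Taking $x=0$ in (2) gives $\lambda\le1$. Let $x_0$ be the lowest point of the support. Then $R_F(x_0)=0$, while $R_F(2)\ge1/2$ by Markov's inequality. Hence
$$\tfrac12\le\Phi_F(2)-\Phi_F(x_0)\le\lambda(2-x_0),$$
and so $\lambda\ge1/4$. Finally, $\lambda(x-1)=\Phi_F(x)\le1$ on the support, so $x\le5$ there. ∎

Fix an equilibrium $F$, and let $b$ be its *top offer*, the largest point of its support. For an offer $X\sim F$, call $D=b-X$ the *shortfall*. Let $S\subseteq[0,b]$ be the support of $D$. Then $0\in S$ and $\mathrm E[D]=b-1$.

Let $D_0,\dots,D_n$ be independent shortfalls, and put
$$Z=\sum_{i=1}^nD_i,\qquad Y=nD_1-\sum_{i=2}^nD_i.$$
For real $d$, define
$$A(d)=\mathrm P[Z\le nd],\qquad B(d)=\mathrm P[Y\le d]-\mathrm P[Y\le0].$$
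Both functions are continuous and nondecreasing, and both vanish at 0. A candidate who offers $b-d$ rather than $b$ loses $A(d)$ approvals and hands $B(d)$ approvals to each rival.

**Lemma 2.**

1. *For all $d\le b$ we have $A(d)+B(d)\ge\lambda d$, with equality for $d\in S$.*
2. *For $s\in S$ and $z\ge0$ we have $\mathrm P[ns-z\le Z\le ns]\le\lambda z/n$. In particular, $A(s)\le\lambda s$.*
3. *If $a\in S$, $u=\mathrm P[D\le a]>0$ and $t\ge0$, then*
$$B(a+t)-B(a)\le\frac{\lambda(a+t)}{nu},\qquad A(a+t)\ge\min\Big\{1,\ \lambda\Big(t-\frac{a+t}{nu}\Big)\Big\}.$$

*Proof.*

1. We have $R_F(b-d)=1-A(d)$ and $Q_F(b-d)=\mathrm P[Y\le d]$. Hence $A(d)+B(d)=\Phi_F(b)-\Phi_F(b-d)$. Now apply (2) and Proposition 1.

2. Apply part 1 at $s$ and at $s-z/n$. Since $B$ is nondecreasing, $A(s)-A(s-z/n)\le\lambda z/n$.

3. For $z\ge0$,
$$\mathrm E[B(D_0+z)-B(D_0)]=\mathrm P\Big[nD_1-z\le D_0+\sum_{i=2}^nD_i<nD_1\Big]\le\frac{\lambda z}{n}.$$
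The inequality follows from part 2 after conditioning on $D_1$. Take $z=a+t$. On the event $D_0\le a$, which has probability $u$, the quantity inside the expectation is at least $B(a+t)-B(a)$. This proves the first bound. If $a+t\le b$, the second bound follows from the first and from part 1 at $a$ and $a+t$. If $a+t>b$, then $A(a+t)=1$. ∎

### 4.2 The Shape of Equilibrium

From here on we write
$$\ell=\ln n,\qquad\varepsilon=\ell^2/n.$$
All estimates are uniform over equilibria. Our main result is the following.

**Proposition 2.** *For every integer $J\ge0$ there are constants $C$ and $n_0$ such that the following holds in every equilibrium with $n\ge n_0$. Let*
$$I_j=\big[(1-C\varepsilon)n^{-j},\ (1+C\varepsilon)n^{-j}\big].$$

1. *The support of the shortfall is contained in $I_0\cup\dots\cup I_J\cup[0,(1+C\varepsilon)n^{-J-1}]$.*
2. *For each $j=0,\dots,J$, we have $\big|\mathrm P[D\in I_j]-\ell/n\big|\le C\ell^2/n^2$.*

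We call $I_j$ the $j$-th *rung*. The intuition is that each rung determines the next. A shortfall just below $n^{-j-1}$ goes unpunished whenever some rival is on one of the rungs $0,\dots,j$. The chance that no rival is on these rungs must therefore match the saving, which is about $n^{-j-1}$. So each additional rung must be empty of rivals with probability about $1/n$, and this fixes its mass at about $(\ln n)/n$.

This reasoning neglects the effect $B$ on rivals. Part 3 of Lemma 2 shows that $B$ is indeed negligible at scales well above the median shortfall. It remains to show that the median is very small. Let $q$ be the smallest number with $\mathrm P[D\le q]=1/2$, and note that $q\in S$ and $q>0$.

**Lemma 3.** *For every $M>0$ and all sufficiently large $n$, every equilibrium has $q<n^{-M}$.*

The idea is that if $q$ were larger, most offers would be bunched at distance $q$ from the top. Offers above the bunch could then pay only through the harm they do to rivals. We show that this harm is too small to cover their cost. The proof is in Appendix A. We now prove Proposition 2.

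*Proof of Proposition 2.* Implied constants depend only on $J$, and $n$ is large. By Lemma 3 we may assume that $q\le n^{-J-5}$. Define
$$G(z)=\mathrm P[D\le z]^n,$$
the probability that no rival has a shortfall above $z$. We begin with three estimates.

First, part 2 of Lemma 2 gives
$$G(s)\le A(s)\le s\quad\text{for }s\in S.\tag{3}$$
Second, $Z\le z$ implies that every $D_i\le z$. So part 3 of Lemma 2, with $a=q$, gives
$$G(z)\ge A(z/n)\ge\lambda\Big(1-\frac3n\Big)\frac zn\quad\text{for }n^{-J-3}\le z\le5.\tag{4}$$
Third, in this range $n\,\mathrm P[D>z]\le-\ln G(z)=O(\ell)$. For $n^{-J-2}\le s\le5$ we have $\mathrm P[D\le s]\ge1/2$, and hence
$$n\,\mathrm E[D\mid D\le s]\le2n\int_0^s\mathrm P[D>z]\,dz\le C_0\,\ell s,\tag{5}$$
where $C_0$ depends only on $J$.

We construct points $s_0>\dots>s_{J+1}$ of $S$ such that
$$s_j=(1+O(\varepsilon))\,n^{-j},\qquad G(s_j)=(1+O(\varepsilon))\,n^{-j},\tag{6}$$
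and such that, for $j\le J$, every point of $S\cap(s_{j+1},s_j]$ is at least $(1-O(\varepsilon))s_j$.

*The first point.* Let $s_0=\max S$. Then $G(s_0)=A(s_0)=1$, so $\lambda s_0\ge1$ by Lemma 2. By (5) with $s=5$, we have $b-1=\mathrm E[D]=O(\ell/n)$. Therefore
$$1\le1/\lambda\le s_0\le b\le1+O(\ell/n).\tag{7}$$
This proves (6) for $j=0$, and shows that $\lambda=1-O(\ell/n)$.

*The gap below $s_j$.* Suppose that (6) holds for some $j\le J$. Let $d\in S$ satisfy $2C_0\ell s_j/n<d\le s_j$. Condition on the event that all rivals have shortfalls at most $s_j$. By (3), (5) and Markov's inequality,
$$d\ge A(d)\ge G(s_j)\Big(1-\frac{C_0\ell s_j}{nd}\Big).$$
This gives $d\ge G(s_j)/2\ge s_j/3$. Substituting back gives $d\ge(1-O(\varepsilon))s_j$.

Let $t_j$ be the smallest such $d$, and let $s_{j+1}$ be the largest point of $S$ in $[0,2C_0\ell s_j/n]$. There is no mass in $(s_{j+1},t_j]$, so $G(s_{j+1})=G(t_j)$. By (3), (4) and (7),
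$$(1-O(\varepsilon))\,n^{-j-1}\le G(s_{j+1})\le s_{j+1}\le O(\ell)\,n^{-j-1}.\tag{8}$$

*The location of $s_{j+1}$.* Let
$$c=\frac{n\,\mathrm P[s_{j+1}<D\le s_j]}{\mathrm P[D\le s_{j+1}]}.$$
Then $e^c\ge(1+c/n)^n=G(s_j)/G(s_{j+1})$, so $c\ge\ell/2$ by (6) and (8).

For $k\in\{1,2\}$, consider the event that exactly $k$ rivals have shortfalls in $(s_{j+1},s_j]$ and all others have shortfalls at most $s_{j+1}$. Its probability is
$$\binom nk\Big(\frac cn\Big)^kG(s_{j+1})\ge\frac{c^k}{3}\,G(s_{j+1}).$$
Put $y=2C_0\ell s_{j+1}$, so that $y=O(\varepsilon)s_j$. By (5), conditional on this event we have $Z\le ks_j+y$ with probability at least $1/2$. Consequently, if $ns_{j+1}\ge ks_j+y$, then
$$s_{j+1}\ge A(s_{j+1})\ge\frac{c^k}{6}\,G(s_{j+1})\ge\frac{(\ell/2)^k}{7}\,n^{-j-1}.$$

For $k=2$ this conclusion contradicts (8). Hence $ns_{j+1}<2s_j+y$, and so $s_{j+1}\le3n^{-j-1}$. This bound in turn contradicts the conclusion for $k=1$. Hence $ns_{j+1}<s_j+y$. Together with (8), this proves (6) for $j+1$.

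The construction proves part 1. For part 2, the mass of the $j$-th rung is
$$G(s_j)^{1/n}-G(s_{j+1})^{1/n}=n^{-j/n}-n^{-(j+1)/n}+O(\varepsilon/n)=\frac\ell n+O\Big(\frac{\ell^2}{n^2}\Big).\qquad∎$$

The proposition determines the usual measures of inequality, as well as the ballots that voters cast.

**Corollary 1.** *As $K\to\infty$, the following hold uniformly over equilibria.*

1. *The excess $b-1$ of the top offer, the variance of the offers and their Gini coefficient each equal $(1+O(\varepsilon))\,\ell/n$.*
2. *Each candidate offers less than $1/2$ to a share $(1+O(\varepsilon))\,\ell/n$ of the voters, and all of these offers are $O(\varepsilon)$.*
3. *On average, a voter withholds approval from $(1+O(\varepsilon))\,\ell$ candidates.*
4. *The number of gaps in the support tends to infinity.*

*Proof.* Apply Proposition 2 with $J=1$. Let $\xi$ be the indicator of $D\in I_0$. Then
$$\mathrm E[\xi]=(1+O(\varepsilon))\frac{\ell}{n},\qquad \mathrm E|D-\xi|=O\Big(\frac{\varepsilon\ell}{n}\Big).$$
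The quantities in part 1 are $\mathrm E[D]$, $\mathrm{Var}[D]$ and $\frac12\mathrm E|D_0-D_1|$. Since $D$ is bounded, replacing $D$ by $\xi$ changes each of them by $O(\varepsilon\ell/n)$. This proves part 1. Part 2 follows because the offers below $1/2$ are exactly those on rung 0.

The quantity in part 3 is $K\,\mathrm E[A(D)]$. For $s\in S$, Lemma 2 gives $A(s)=\lambda s-B(s)$ and $0\le B(s)\le q+2s/n$. Now use (7), Lemma 3 and part 1. Part 4 holds because $J$ in Proposition 2 is arbitrary. ∎

## 5 Extensions

### 5.1 Other Ballots

A *scoring rule* is a finite set $\mathcal V\subset\mathbb R^K$ of ballots that is closed under permutations and contains a nonconstant ballot. A voter with offers $x_0,\dots,x_n$ picks uniformly among the ballots that maximize $\sum_i(v_i-\bar v)x_i$, where $\bar v$ is the average entry of $v$. A candidate's score is the expected number of points she receives. Approval voting is the case $\mathcal V=\{0,1\}^K$.

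**Proposition 3.** *Every scoring rule has an equilibrium. Range voting, where $\mathcal V=\{0,1,\dots,m\}^K$, has the same equilibria as approval voting.*

*Proof.* Candidate 0's margin over the average of her rivals on ballot $v$ is $\frac Kn(v_0-\bar v)$. For an optimal ballot, $v_0-\bar v$ is a subgradient in $x_0$ of the convex, piecewise linear function
$$h(x)=\max_{v\in\mathcal V}\sum_i(v_i-\bar v)x_i.$$
The margin is therefore bounded and nondecreasing in $x_0$, and it has a positive limit as $x_0\to\infty$. It is continuous at every profile where $\partial h/\partial x_0$ exists. Given the rivals' offers, this derivative exists for all but finitely many $x_0$. By Fubini's theorem, for almost every $x_0$ it exists with probability one. Identity (1) holds by symmetry. These are the only properties used in the existence proof of Proposition 1, with the bound $\lambda_k\le1$ replaced by the bound on the margin.

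Under range voting, an optimal ballot gives $m$ points to above-average offers and none to below-average offers. An offer equal to the average receives $m/2$ points in expectation. So the margin is $m\Phi_F$. ∎

Proposition 2 and Corollary 1 thus apply to range voting as well.

### 5.2 Several Seats

Suppose that the $m<K$ candidates with the highest scores are elected. A deviator with a positive lead is elected for sure. One with a negative lead finishes behind all $n$ rivals and is not elected. The equilibrium condition is therefore unchanged, and so are our results.

### 5.3 Approval Voting vs. Rank-Scoring Rules

A rank-scoring rule gives $w_k$ points to a voter's $k$-th choice, where $1=w_1\ge\dots\ge w_K=0$. Let $\bar w$ be the average of the $w_k$. Myerson (1993) shows that the equilibrium offer at quantile $u$ is
$$\frac1{\bar w}\sum_{k=1}^Kw_k\binom{K-1}{k-1}u^{K-k}(1-u)^{k-1}.$$
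Table 1 combines this formula with Corollary 1.

**Table 1: Inequality of equilibrium offers**

| Rule | Top offer | Variance |
|---|---|---|
| Plurality | $K$ | $(K-1)^2/(2K-1)$ |
| Borda | $2$ | $1/3$ |
| Approval or range | $1+(1+o(1))\frac{\ln K}{K}$ | $(1+o(1))\frac{\ln K}{K}$ |
| Negative voting | $1+\frac1{K-1}$ | $1/(2K-1)$ |

We can place approval voting more precisely. Under the rule that requires each voter to vote against exactly $m$ candidates, the top offer is $K/(K-m)$. By Corollary 1, the top offer under approval voting is $1+\ell/n+O(\ell^3/n^2)$. So for large $K$ it is higher than under every such rule with $m\le\ln K-1$, and lower than under every such rule with $m\ge\ln K+1$.

## 6 Conclusion

Approval voting lets voters decide how many candidates to reject. In Myerson's model with many candidates, competition leads them to reject about $\ln K$. Each candidate writes off a share of about $(\ln K)/K$ of the electorate and treats everyone else almost equally. The small differences that remain are arranged on a ladder whose steps shrink by a factor of about $K$.

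Approval voting therefore generates far less inequality than plurality voting or the Borda rule, but more than negative voting, by a factor that grows without bound. Whether the equilibrium is unique, and what its exact form is for a small number of candidates, remain open.

## Appendix A: Proof of Lemma 3

Fix $M$, and suppose towards a contradiction that $q\ge n^{-M}$. Throughout, $n$ is large in terms of $M$, and $C$ denotes a constant that depends only on $M$ and may change from line to line. Recall that $\lambda\in[1/4,1]$.

We measure shortfalls from the median. Let
$$W_i=D_i-q,\qquad T=\sum_{i=1}^nW_i,\qquad H(z)=\mathrm P[T\le z]=A(q+z/n).$$
Write $W$ for a generic $W_i$, and $S^*=S-q$ for its support. Then $0\in S^*$ and $-q\le W\le5$.

We use two facts repeatedly. By part 2 of Lemma 2,
$$\mathrm P[ne-z\le T\le ne]\le z/n\quad\text{for }e\in S^*,\ z\ge0.\tag{9}$$
Also, $W_i\in[-q,0]$ with probability $1/2$, independently of $T-W_i$. Hence, for $-\infty\le x\le y$,
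$$\mathrm P[x\le T-W_i\le y]\le2\,\mathrm P[x-q\le T\le y].\tag{10}$$

The first claim says that offers are bunched at the median.

**Claim 1.** $\mathrm E[\min\{|W|,q\}]\le Cq\ell/n$.

*Proof.* Let $\hat D=\min\{D,2q\}$, $\mu=\mathrm E[\hat D]$ and $\rho=\mathrm E|\hat D-\mu|$. Then $|\hat D-\mu|\le2q$ and $\mathrm{Var}[\hat D]\le2q\rho$. By Bernstein's inequality (Boucheron, Lugosi and Massart, 2013, Chapter 2), the average of $n$ independent copies of $\hat D$ is at most $\mu-\Delta$ with probability at most
$$\exp\Big(-\frac{n\Delta^2}{4q\rho+4q\Delta/3}\Big).$$
Take $\Delta=C(\sqrt{q\rho\ell/n}+q\ell/n)$ with $C$ large enough. Since $D\ge\hat D$, we obtain $A(\mu-\Delta)\le n^{-M-3}$.

For $u\in(0,1)$, let $a(u)\in S$ be the smallest number with $\mathrm P[D\le a(u)]=u$. Fix $u\in[2/n,1/2]$, and put $t=4q/(nu)$. Since $a(u)\le q$, we have $(a(u)+t)/(nu)\le3t/4$. Part 3 of Lemma 2 now gives
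$$A(a(u)+t)\ge\min\{1,t/16\}\ge\frac q{2n}>n^{-M-3}.$$
Therefore $\mu-a(u)\le\Delta+4q/(nu)$.

For $u>1/2$, the bound at $u=1/2$ applies by monotonicity. For $u<2/n$, we use $\mu-a(u)\le2q$. Integrating over $u$ gives
$$\frac\rho2=\int_0^1(\mu-a(u))^+\,du\le\Delta+\frac{Cq\ell}n.$$
Thus $\rho\le C(\sqrt{q\rho\ell/n}+q\ell/n)$, which implies $\rho\le Cq\ell/n$. Since $q$ is a median of $\hat D$,
$$\mathrm E[\min\{|W|,q\}]=\mathrm E|\hat D-q|\le\rho.\qquad∎$$

**Claim 2.**

1. *For $0<x\le q$, we have $\mathrm P[|W|\ge x]\le Cq\ell/(nx)$.*
2. *For some constant $C_1$, the event $\mathcal G=\{\sum_{i=1}^n\min\{|W_i|,q\}\le C_1q\ell\}$ has probability at least $1-q/n^3$.*
3. *For $e\in S^*$ with $e\ge0$, we have $H(ne)\le e+Cq\ell/n$.*
4. *We have $\mathrm P[W\le q]^n\le2q$.*
5. *For $q\ell^2\le r\le5$, we have $\mathrm P[\sum_{i=1}^n|W_i|\le r/2]\ge r/(64n)$.*

*Proof.*

1. Apply Markov's inequality to Claim 1.

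2. The variables $V_i=\min\{|W_i|,q\}/q$ are independent and lie in $[0,1]$. So $\mathrm E[\exp(\sum V_i)]\le\exp(2\sum\mathrm E[V_i])\le n^C$. By Markov's inequality, $\mathcal G$ fails with probability at most $n^{C-C_1}$. For large $C_1$ this is at most $n^{-M-3}\le q/n^3$.

3. On $\mathcal G$, the negative parts of the $W_i$ sum to at most $C_1q\ell$, so $T\ge-C_1q\ell$. Apply (9) with $z=ne+C_1q\ell$.

4. Let $e=\max(S^*\cap[0,q])$. If every $W_i\le q$, then almost surely $T\le ne$. Apply part 3.

5. Part 3 of Lemma 2, with $a=q$ and $t=r/(4n)$, gives $H(r/4)\ge r/(32n)$. On $\mathcal G\cap\{T\le r/4\}$ we have $\sum|W_i|\le r/4+2C_1q\ell\le r/2$. Now subtract the probability that $\mathcal G$ fails. ∎

Inequality (9) controls $T$ only to the left of $ne$. The next claim gives a weaker bound on both sides.

**Claim 3.** *For every $e\in S^*$, we have $\mathrm P[|T-ne|\le q]\le Cq\ell^2$.*

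*Proof.* By (9), it suffices to bound the probability of $\mathcal E=\{ne<T\le ne+q\}$. Put $r_0=q\ell^2$. We consider three cases.

First, every $W_i$ may be at most $q$. This has probability at most $2q$ by Claim 2.

Second, some $W_i$ may lie in $(q,r_0]$. On $\mathcal E$ we then have $T-W_i\in[ne-r_0,ne]$. By independence, (10) and (9), this case has probability at most
$$n\,\mathrm P[W>q]\cdot\frac{2(r_0+q)}n\le\frac{Cq\ell^3}n\le q.$$

Third, the smallest of the $W_i$ that exceed $q$ may lie in $(r,2r]$, where $r=2^kr_0\le5$ for an integer $k\ge0$. Let $\mathcal E_r$ be the corresponding part of $\mathcal E$. Since $q\ge n^{-M}$, there are at most $C\ell$ such values of $r$. It therefore suffices to prove that
$$\mathrm P[\mathcal E_r\cap\mathcal G]\le Cq\ell.\tag{11}$$

For $I\subseteq\{1,\dots,n\}$, define the event
$$\Gamma_I=\Big\{W_m>r\text{ for all }m\in I,\quad ne-3r\le\sum_{m\in I}W_m\le ne-\frac r2\Big\}.$$
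On $\mathcal E_r\cap\mathcal G$, choose $i$ with $W_i\in(r,2r]$, and let $I=\{m\ne i:W_m>r\}$. Then $|I|\le C_1\ell$. Every variable with index outside $I\cup\{i\}$ is at most $q$, and the absolute values of these variables sum to at most $C_1q\ell\le r/8$. Hence $\Gamma_I$ occurs. A union bound over $I$ and $i$ gives
$$\mathrm P[\mathcal E_r\cap\mathcal G]\le\sum_{|I|\le C_1\ell}\mathrm P[\Gamma_I]\cdot n\,\mathrm P[W>q]\cdot\mathrm P[W\le q]^{\,n-|I|-1}\le Cq\ell\sum_I\mathrm P[\Gamma_I].$$
The last step uses parts 1 and 4 of Claim 2, together with $(1-C\ell/n)^{-C_1\ell-1}\le2$.

To bound the sum, let $\mathcal H_I=\{\sum_{m\notin I}|W_m|\le r/2\}$. This event is independent of $\Gamma_I$, and it has probability at least $r/(64n)$ by part 5 of Claim 2. The events $\Gamma_I\cap\mathcal H_I$ are disjoint, because on each of them $I$ is exactly the set of indices with $W_m>r$. Each of them implies $ne-4r\le T\le ne$. By (9),
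$$\frac r{64n}\sum_I\mathrm P[\Gamma_I]\le\frac{4r}n.$$
So the sum is at most 256, which proves (11). ∎

Let $e_1=\max(S^*\cap[0,q/\sqrt n])$. We next show that $H$ must be large just to the right of $ne_1$.

**Claim 4.** $H(ne_1+q)\ge q/12$.

*Proof.* Since $q\in S$, we have $B(q)=\lambda q-H(0)$. By part 3 of Claim 2, this is at least $q/5$. On the other hand, $Y=q+nW_1-\sum_{i=2}^nW_i$, and so
$$B(q)=\mathrm P\Big[nW_1\le\sum_{i=2}^nW_i<nW_1+q\Big].$$
By (10), the conditional probability of this event given $W_1=e$ is at most $2\,\mathrm P[|T-ne|\le q]$.

By Claim 3 and part 1 of Claim 2, the values with $|e|>q/\sqrt n$ contribute at most $Cq\ell^3/\sqrt n$ in total. All other values in $S^*$ satisfy $e\le e_1$, and they contribute at most $2H(ne_1+q)$. Thus
$$\frac q5\le2H(ne_1+q)+\frac{Cq\ell^3}{\sqrt n},$$
which proves the claim. ∎

We can now derive the contradiction. Let $e_2=\max(S^*\cap[0,e_1+q/n])$, so that $e_1\le e_2\le2q/\sqrt n$. Any $e\in S^*$ above $e_2$ satisfies $ne>ne_1+q$. Claim 4 and part 3 of Claim 2 then give
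$$\frac q{12}\le H(ne)\le e+\frac{Cq\ell}n,$$
and so $e\ge q/16$. Thus, almost surely, each $W_i$ is either at most $e_2$ or at least $q/16$.

Let $z\ge ne_2$, and suppose that $T\le z+q/16$. If every $W_i\le e_2$, then $T\le z$. Otherwise some $i$ has $W_i\ge q/16$ and $T-W_i\le z$. By independence, (10) and part 1 of Claim 2,
$$H(z+q/16)\le H(z)+2n\,\mathrm P[W\ge q/16]\,H(z)\le C\ell\,H(z).$$
Applying this sixteen times, and then part 3 of Claim 2, we get
$$H(ne_1+q)\le H(ne_2+q)\le(C\ell)^{16}H(ne_2)\le(C\ell)^{16}\,\frac{3q}{\sqrt n}.$$
For large $n$ the right side is below $q/12$, which contradicts Claim 4. ∎

## References

Bell, R. M. and Cover, T. M. (1980). Competitive optimality of logarithmic investment. *Mathematics of Operations Research*, 5, 161–166.

Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford University Press.

Brams, S. J. and Fishburn, P. C. (1978). Approval voting. *American Political Science Review*, 72, 831–847.

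Cox, G. W. (1987). Electoral equilibrium under alternative voting institutions. *American Journal of Political Science*, 31, 82–108.

Dasgupta, P. and Maskin, E. (1986). The existence of equilibrium in discontinuous economic games, I: Theory. *Review of Economic Studies*, 53, 1–26.

Ewerhart, C. (2015). Mixed equilibria in Tullock contests. *Economic Theory*, 60, 59–71.

Gradwohl, R., Heller, Y. and Hillman, A. (2022). Social media and democracy. arXiv:2206.14430.

Gross, O. and Wagner, R. (1950). A continuous Colonel Blotto game. RAND Research Memorandum RM-408.

Hart, S. (2008). Discrete Colonel Blotto and General Lotto games. *International Journal of Game Theory*, 36, 441–460.

Kamenica, E. and Gentzkow, M. (2011). Bayesian persuasion. *American Economic Review*, 101, 2590–2615.

Laslier, J.-F. and Maniquet, F. (2010). Classical electoral competition under approval voting. In *Handbook on Approval Voting*. Springer.

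Lizzeri, A. (1999). Budget deficits and redistributive politics. *Review of Economic Studies*, 66, 909–928.

Lizzeri, A. and Persico, N. (2001). The provision of public goods under alternative electoral incentives. *American Economic Review*, 91, 225–239.

Lizzeri, A. and Persico, N. (2005). A drawback of electoral competition. *Journal of the European Economic Association*, 3, 1318–1348.

Myerson, R. B. (1993). Incentives to cultivate favored minorities under alternative electoral systems. *American Political Science Review*, 87, 856–869.

Myerson, R. B. and Weber, R. J. (1993). A theory of voting equilibria. *American Political Science Review*, 87, 102–114.

Weber, R. J. (1995). Approval voting. *Journal of Economic Perspectives*, 9, 39–49.

Whitmeyer, M. (2026). Distributional competition. arXiv:2601.22112.
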